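\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amssymb,mathtools,enumerate,hyperref}
\let\le\leqslant
\let\ge\geqslant
\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ret}{ret}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\tame}{tame}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\rD}{\mathsf{D}}
\newcommand{\rT}{\mathsf{T}}
\newcommand{\rU}{\mathsf{U}}
\newtheorem{Satz}{Theorem}[section]
\newtheorem{Prop}[Satz]{Proposition}
\newtheorem{Lem}[Satz]{Lemma}
\newtheorem{Kor}[Satz]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Satz]{Definition}
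\newtheorem{Ex}[Satz]{Example}
\newtheorem{Rem}[Satz]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An optimal bound for the tail locus of a covering of the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To obtain the semistable reduction of a covering $Y\to\BP^1$ of degree $n$ and genus $g$ in residue characteristic $p$, one has to enlarge the branch locus by centers of certain discoids. We show that, if $Y$ has a point of degree prime to $p$, the tail discoids have centers of total degree at most $\max\{g,4pg^2/(p-1)^2\}$, for every $n$. At most $g+n-1$ further points then yield a skeleton. The first bound is attained for every $p$ and infinitely many $g$; for plane quartics at $p=3$ the optimal value is $27$. For $n=p$ we also cut out the tame locus by one explicit inequality and give a closed formula for the different function. This replaces two inclusions proved by Ossen for plane quartics at $p=3$ by an equality valid for all $p$ and $g$.
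\end{abstract}

\maketitle

\section*{Introduction}

\noindent Fix a complete discretely valued field $K$ whose residue field $\kappa$ is perfect of characteristic $p>0$, and a covering $\phi\colon Y\to\BP^1_K$ of degree $n$ by a curve of genus $g$. If $p>n$, the tree spanned by the branch points pulls back to a skeleton of $Y$, and so determines its semistable reduction. If $p\le n$, components of positive genus can lie above disks containing no branch point. The minimal such disks give rise to the \emph{tail discoids} over $K$, whose union is the \emph{tail locus}. To write down a model, one must supply a center for each tail discoid, that is, a polynomial over $K$ with a zero in it. This article asks how large the degrees of these polynomials have to be, and which inequalities cut out the discoids.

For $p$-cyclic coverings with equidistant branch locus, centers were found by Matignon \cite{matignon}. Lehr and Matignon \cite{lm} improved his construction to a \emph{monodromy polynomial} whose degree is quadratic in $g$, and showed in some cases that this degree is optimal (\cite[Theorem 5.1 and Remark 5.3]{lm}). For a general covering one can look for centers in a field over which $Y$ has semistable reduction, but the general bounds for the degree of such a field are at least exponential in $g$.

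Coverings of degree $p$ that need not be Galois were studied by Ossen \cite{diss}, using the different function of Cohen, Temkin, and Trushin \cite{ctt}. He introduced the \emph{tame locus} $\rU^{\tame}$, which contains the tail locus $\rU^{\tail}$ and whose boundary supplies the missing components. For a plane quartic at $p=3$, projected from one of its points, his main theorem (\cite[Theorem 4.6]{ossen}) gives an explicit subdomain $\rU$ with
\begin{equation*}
\rU^{\tail}\subseteq\rU\subseteq\rU^{\tame}.
\end{equation*}
The rest of the tame locus is then computed one interval at a time. More recently, Schwegele, Stern, and Wewers \cite{ssw} treated quartics with non-hyperelliptic stable reduction in all residue characteristics, using geometric invariant theory in place of coverings.

Our main result holds for all $n$, $g$, and $p$. Let $\iota$ be the largest power of $p$ dividing the degrees of all closed points of $Y$. It divides $n$ and $2g-2$, and it is $1$ if $Y$ has a rational point. We prove in Theorem \ref{thm-tail} that \emph{the tail discoids have centers of total degree at most}
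\begin{equation*}
\max\Big\{1,\frac{4pg}{(p-1)^2}\Big\}\cdot(g-1+\iota).
\end{equation*}
\emph{This bound is attained whenever $g=p^k(p-1)/2$ with $k\ge1$.} For $k=1$ it is attained in degree $n=p$. In particular, in the setting of Ossen's theorem the optimal value is $27$. If $n\le p$, these centers and the branch points span a tree whose preimage is a skeleton. In general the same holds after adding a divisor of degree at most $g+n-1$ (Theorem \ref{thm-skeleton}), and here the coefficient of $n$ cannot be lowered.

The constant $4p/(p-1)^2$ is the one in Stichtenoth's bound \cite{stichtenoth} for $p$-groups of automorphisms. That bound does not suffice for our purpose: Galois elements which act trivially on a component can still raise the degrees of the points on it, through inseparable residue field extensions. We control this effect by regular models over intermediate fields.

For $n=p$ we also make the discoids explicit. Theorem \ref{thm-tame} describes $\rU^{\tame}$ and $\rU^{\tail}$ exactly, for all $p$ and $g$, and computes the different function at all Type II points by a single formula over $K$. For $n>p$ our results are existence statements, and we give no formula for the centers. Nor do we determine the exact maximum for values of $g$ other than those above, or when $\iota>1$.

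\subsection*{Outline}
Section \ref{sec-discoids} treats the degree of a discoid. In Section \ref{sec-trees} we separate the missing discoids into tails and \emph{folds}. Section \ref{sec-regular} contains an inequality for the multiplicities of a regular model, which we apply to tails in Section \ref{sec-tail} and to folds in Section \ref{sec-fold}. Section \ref{sec-tame} is about degree $p$. The last section shows that the bounds are sharp in the sense stated above.

\subsection*{Conventions and notations}
The characteristic of $K$ is $0$ or $p$. We normalize its valuation $v_K$ by $v_K(K^\times)=\BZ$, and write $\BK$ for the completion of an algebraic closure $\overline K$. For $r\in\BQ$ we choose elements $\pi^r\in\overline K$ of valuation $r$, multiplicatively in $r$. Curves over $K$ are smooth, projective, and geometrically irreducible, and coverings are finite and separable. We write $f^{[i]}$ for the $i$-th Hasse derivative of $f$, that is, its $i$-th Taylor coefficient. The index $\ind(Y)$ is the greatest common divisor of the degrees of the closed points of $Y$.

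For analytic curves we use the language of \cite[Section 1]{ossen}. A point $\xi$ has a valuation $v_\xi$, and $\hat f(\xi)\coloneqq v_\xi(f)$. A Type II point has a reduction curve with function field $\kappa(\xi)$ and genus $g(\xi)$, whose closed points correspond to the branches at $\xi$. A skeleton of $Y_\BK$ is a finite graph in $Y_\BK^{\an}$, with vertices of Type I and II, whose complement is a disjoint union of open disks.

\section{Discoids and their degrees}\label{sec-discoids}

\noindent For $a\in\overline K$ and $r\in\BQ$, let $\rD[a,r]\subset(\BP^1_\BK)^{\an}$ be the disk of radius $r$ defined by $v_\xi(x-a)\ge r$. Each Type II point $\xi$ is the boundary of a unique such disk $\rD_\xi$, whose radius we denote by $r(\xi)$. The image of $\rD[a,r]$ in $(\BP^1_K)^{\an}$ is a \emph{discoid}. It is defined by a lower bound on $\hat\psi$, where $\psi$ is the minimal polynomial of $a$ (\cite[Proposition 6.1]{ossen}).

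\begin{Def}
The \emph{degree} $\deg\rD$ of a discoid $\rD$ is the least degree of a closed point in $\rD$.
\end{Def}

The use of derivatives in the next proof goes back to Ax \cite{ax}.

\begin{Lem}\label{lem-degree}
Let $\rD$ be the image of $\rD[a,r]$.
\begin{enumerate}[(a)]
\item For all rational $r'<r$ close enough to $r$, the number $\deg\rD$ divides the degree of every closed point in the image $\rD'$ of $\rD[a,r']$.
\item Let $K'$ be a finite tame Galois extension of $K$, or the completion of its maximal unramified extension. Then $\deg\rD$ is the sum of the degrees of the discoids over $K'$ lying above $\rD$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $K_r/K$ be the finite separable extension corresponding to the stabilizer of $\rD[a,r]$ in the absolute Galois group. If $b\in\overline K$ lies in $\rD[a,r]$, then $K_r\subseteq K(b)$, and all conjugates of $b$ over $K_r$ lie in $\rD[a,r]$. Hence $\deg\rD=[K_r:K]\,\omega_r$, where $\omega_r$ is the least degree of a non-constant monic $f\in K_r[x]$ with all its roots in $\rD[a,r]$. For $f$ of degree $d$, this condition on the roots means
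\begin{equation}\label{equ-roots}
v_K\big(f^{[i]}(a)\big)\ge(d-i)r,\qquad 0\le i<d.
\end{equation}

(a) Let $p^k$ be the $p$-part of $d$. Then $\binom d{p^k}$ is a unit. If $f$ satisfies \eqref{equ-roots}, so does the monic polynomial $f^{[d-p^k]}/\binom d{p^k}$ of degree $p^k$. Thus $\omega_r$ is a power of $p$ and divides every such $d$. So $\deg\rD$ divides the degree of every closed point in $\rD$, and the same is true for $\rD'$.

It remains to see that $\deg\rD'=\deg\rD$. For $r'$ close to $r$ we have $K_{r'}=K_r$, since $a$ has finitely many conjugates. For $d<\omega_r$, the finite values of $v_K(f^{[i]}(a))/(d-i)$ lie in a fixed discrete subgroup of $\BQ$, because $K(a)$ is discretely valued. Hence also $\omega_{r'}=\omega_r$ for $r'$ close to $r$.

(b) Since $[K_r:K]$ counts the conjugates of the disk, it suffices to show that $\omega_r$ does not drop when $K_r$ is replaced by $M=K'K_r$. If $M/K_r$ is finite, tame, and Galois, there is $\alpha\in\CO_M$ of trace $1$. If a monic $f\in M[x]$ satisfies \eqref{equ-roots}, so do its conjugates over $K_r$, and therefore so does the monic polynomial $\operatorname{Tr}_{M/K_r}(\alpha f)$. The case of the completion follows, as \eqref{equ-roots} is an open condition on $f$.
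\end{proof}

\section{Tails and folds}\label{sec-trees}

\noindent Let $B\subset\BP^1_K$ be a finite set of at least two closed points, containing $\infty$ and the branch locus of $\phi$. Our bounds hold for every such $B$. Let $\Sigma$ be the minimal skeleton of $Y_\BK$ containing $\phi^{-1}(B)$ (\cite[Theorem 4.22]{bpr}). Its leaves lie above $B$ or have positive genus. We consider three trees
\begin{equation*}
\Gamma_0\subseteq\Gamma\subseteq\Gamma^+\subset(\BP^1_\BK)^{\an}.
\end{equation*}
Here $\Gamma_0$ is spanned by $B$, the tree $\Gamma$ is spanned by $B$ and the images of the points of positive genus, and $\Gamma^+\coloneqq\phi(\Sigma)$. By simultaneous semistable reduction (\cite[Section 3.5]{ctt}), the tree $\Gamma^+$ is finite, its leaves lie in $B$ or are of Type II, and preimages of finite trees are finite graphs.

\begin{Def}
If $\xi$ is a Type II leaf of $\Gamma$, we call $\rD_\xi$ a \emph{tail disk}. If $\xi$ is a Type II leaf of $\Gamma^+$ which is not in $\Gamma$, we call $\rD_\xi$ a \emph{fold disk}. Their images over $K$ are the \emph{tail discoids} and \emph{fold discoids}. The \emph{tail locus} $\rU^{\tail}$ is the union of the tail discoids, and $\tau(\phi)$ is the sum of their degrees.
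\end{Def}

The tail locus is defined as in \cite[Section 4]{ossen}. The tail discoids are pairwise disjoint, so $\tau(\phi)$ is the least degree of a non-zero polynomial over $K$ with a zero in each of them.

\begin{Lem}\label{lem-trees}
\begin{enumerate}[(a)]
\item Let $\Gamma'\supseteq\Gamma_0$ be spanned by finitely many points of Type I and II. Then $\phi^{-1}(\Gamma')$ is a skeleton if and only if $\Gamma'\supseteq\Gamma^+$.
\item Let $\rD_\xi$ be a fold disk, $\eta\in\Sigma$ a point above $\xi$, and $\rT$ the connected component of $\phi^{-1}(\rD_\xi)$ containing $\eta$. Then $\eta$ has genus $0$ and is the only boundary point of $\rT$. At least two branches at $\eta$ leave $\rT$; we call them the \emph{ends} of $\rT$.
\item If $n\le p$, there are no fold disks.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) The condition is necessary by the minimality of $\Sigma$. Suppose it holds, and let $\rD^\circ$ be one of the open disks making up the complement of $\Gamma'$. A component of $\phi^{-1}(\rD^\circ)$ misses $\Sigma$, so it lies in an open disk on which $x$ has no pole. The preimage of an open disk under a non-constant analytic function on an open disk is a disjoint union of open disks. So the component is an open disk.

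(b) Since $\xi\notin\Gamma$, the point $\eta$ has genus $0$, and so $\Sigma$ has at least two branches at $\eta$. They map to the only branch of $\Gamma^+$ at $\xi$, which points to $\infty$. Every other branch at $\eta$ belongs to an open disk without poles of $x$, and by the maximum principle this disk maps into $\rD_\xi$. Thus $\rT$ is the union of $\eta$ and these disks.

(c) In the situation of (b), consider the map $C\to\BP^1$ of reduction curves at $\eta$ and $\xi$. It has degree at most $p$, and there are at least two points above $\infty$. So it is separable, and tame above $\infty$. As $dx$ has no zeros on the open disks in $\rT$, it is \'etale above the affine line. Such a cover has degree $1$, a contradiction.
\end{proof}

\section{Regular models}\label{sec-regular}

\noindent In this section $\kappa$ is algebraically closed. The \emph{multiplicity} $N(\zeta)$ of a Type II point $\zeta\in Y^{\an}$ is the ramification index of $v_\zeta$ over $v_K$. By \cite[Proposition 1.3]{ossen} and resolution of singularities (\cite[Sections 8.3 and 9.2]{liu}), any finitely many Type II points occur as components of a regular model $\CY$ whose special fiber $\sum_EN_EE$ has strict normal crossings. We call such a model an \emph{snc model}. If $\zeta$ corresponds to $E$, then $N(\zeta)=N_E$, and $g(\zeta)$ is the genus $g_E$ of $E$.

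\begin{Lem}\label{lem-divides}
Let $\rD\subset\rD'$ be as in Lemma \ref{lem-degree}(a). Then $\deg\rD$ divides $N(\zeta)$ for every Type II point $\zeta\in Y^{\an}$ above $\rD'$.
\end{Lem}
\begin{proof}
A curve on $\CY$ meeting the component of $\zeta$ transversally at a general point gives a closed point $P\in Y$ of degree $N(\zeta)$. If $\psi$ is a polynomial defining $\rD'$, then $\hat\psi(P)=\hat\psi(\zeta)$, so $\phi(P)\in\rD'$. Now apply Lemma \ref{lem-degree}(a).
\end{proof}

Let $\nu_E$ be the number of nodes of the reduced special fiber on $E$. For a connected set $W$ of components we put
\begin{equation*}
\chi(W)\coloneqq\sum_{E\in W}N_E(2-2g_E-\nu_E),\qquad\partial(W)\coloneqq\sum\gcd(N_E,N_{E'}),
\end{equation*}
where the second sum runs over the nodes joining some $E\in W$ to some $E'\notin W$. Let $d(W)$ be the greatest common divisor of the multiplicities of all components that belong to $W$ or meet it.

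For the whole fiber, the following inequality is essentially Lorenzini's (\cite[4.7]{lorenzini}). The surface in the proof imitates the nearby fiber of a complex degeneration with the same combinatorics (cf.\ \cite{winters}).

\begin{Lem}\label{lem-surface}
The integer $\chi(W)+\partial(W)+2\sum_{E\in W}N_Eg_E$ is divisible by $2d(W)$ and is at most $2d(W)$.
\end{Lem}
\begin{proof}
Let $E\in W$. The sum of the $N_{E'}$ over the nodes on $E$, where $E'$ is the other component through the node, equals $-N_EE^2$. It is therefore divisible by $N_E$. Hence the sphere with $\nu_E$ holes has an unramified, possibly disconnected $\BZ/N_E$-cover $S_E$ with monodromy $N_{E'}$ around the hole belonging to such a node.

The group $\BZ$ acts transitively on the $d(\{E\})$ components of $S_E$, and on the $\gcd(N_E,N_{E'})$ circles above each hole. Choose one component and, above each hole, one circle on that component. The action then labels components and circles by residue classes, in such a way that circle $i$ lies on component $i$ for all $i\in\BZ$.

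For each node between two members of $W$, glue circles with equal labels, compatibly with the orientations. Cap the remaining $\partial(W)$ circles by disks. The result is a closed oriented surface of Euler characteristic $\sum_{E\in W}N_E(2-\nu_E)+\partial(W)$, which is the integer in question. Since $W$ is connected, the components of this surface correspond to the labels modulo $\gcd_{E\in W}d(\{E\})=d(W)$. They all have the same Euler characteristic, an even number which is at most $2$.
\end{proof}

\begin{Kor}\label{cor-genus}
We have $\sum_\zeta N(\zeta)g(\zeta)\le g-1+\ind(Y)$, where $\zeta$ runs over the Type II points of $Y^{\an}$.
\end{Kor}
\begin{proof}
Let $W$ consist of all components of an snc model supporting the points of positive genus. Then $\chi(W)=2-2g$ by adjunction, $\partial(W)=0$, and $d(W)$ divides $\ind(Y)$.
\end{proof}

\section{Tail locus}\label{sec-tail}

\noindent We need a form of Stichtenoth's bound that keeps track of an intermediate quotient. The argument follows \cite{stichtenoth} and \cite{lm-aut}.

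\begin{Lem}\label{lem-group}
Let $C$ be a curve of positive genus over an algebraically closed field of characteristic $p$, and let $G$ be a finite $p$-group of automorphisms with $C/G$ rational. Then there are a subgroup $H\subset G$, an integer $u\ge1$, and a power $q_0$ of $p$ with $1\le q_0\le u$, such that
\begin{equation*}
g(C/H)=\frac{(p-1)u}{2}\qquad\text{and}\qquad[G:H]\le p\,q_0u.
\end{equation*}
\end{Lem}
\begin{proof}
In a chain of normal subgroups of $G$ with successive indices $p$, choose consecutive members $H\subset H'$ such that $C/H$ has positive genus and $C/H'$ is rational. In a suitable coordinate $x$ on $C/H'$, the $p$-group $A=G/H'$ is a group of translations. The curve $C/H$ has an equation $y^p-y=f(x)$ in which the pole orders $j_i$ of $f$ are prime to $p$. Its genus is $(p-1)u/2$, with $u=\sum_i(j_i+1)-2\ge1$. Since $H'/H$ is central in $G/H$, for each $a\in A$ there is a rational function $h$ with
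\begin{equation*}
f(x+a)-f(x)=h^p-h.
\end{equation*}
We must show that $|A|\le q_0u$.

If $f$ has a finite pole, it has at least $|A|$ poles. Then $u\ge\max\{1,2|A|-2\}\ge|A|$, and we take $q_0=1$.

Otherwise $f$ is a polynomial of degree $u+1$. Let $q_0$ be the $p$-part of $u$, and write $u=\ell q_0$ and $f(x+a)-f(x)=\sum_{i\le u}c_i(a)x^i$. The polynomial $c_i$ has degree at most $u+1-i$, and $c_u$ has degree exactly $1$. For $a\in A$, the function $h$ is a polynomial. Comparing the coefficients of $x^\ell,x^{\ell p},x^{\ell p^2},\dots$ gives a telescoping sum, namely
\begin{equation*}
\sum_{p^i\le q_0}c_{\ell p^i}(a)^{q_0/p^i}=0.
\end{equation*}
As a polynomial in $a$, the left side has non-zero derivative and degree at most $q_0u$.
\end{proof}

Suppose that $\kappa$ is algebraically closed. Choose a finite Galois extension $L/K$ such that $Y(L)\ne\varnothing$, and such that $Y_L$ has a semistable model whose components include all points of positive genus and all points above the boundaries of fold disks. Each of these points of $Y_\BK^{\an}$ is then the only preimage of a point of $Y_L^{\an}$, which has multiplicity $1$ and the same residue field.

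By Lemma \ref{lem-degree}(b), the total degrees of the tail and fold discoids do not change if we pass to the completed maximal unramified extension, and then to the maximal tame subextension of $L$. In bounding them we may therefore assume:
\begin{equation}\label{equ-wild}
\text{$\kappa$ is algebraically closed and $\Gal(L/K)$ is a $p$-group.}
\end{equation}
After this reduction, the index of $Y$ over any field between $K$ and $L$ is a power of $p$ dividing the original index. So it is at most $\iota$. We write
\begin{equation*}
\gamma\coloneqq g-1+\iota,\qquad c_p\coloneqq\frac{4p}{(p-1)^2}.
\end{equation*}

\begin{Prop}\label{prop-mult}
Assume \eqref{equ-wild}. Let $Z\subset Y^{\an}$ be the image of the set of points of positive genus in $Y^{\an}_\BK$. Then
\begin{equation*}
\sum_{\zeta\in Z}N(\zeta)\le\max\{1,c_pg\}\,\gamma.
\end{equation*}
\end{Prop}
\begin{proof}
Each $N(\zeta)$ divides $[L:K]$ and so is a power of $p$. Let $h(\zeta)\ge1$ be the sum of the genera of the points of $Y_\BK^{\an}$ above $\zeta$. Then $\sum_{\zeta\in Z}h(\zeta)\le g$. Write $Z=Z_+\sqcup Z_0$, according to whether $g(\zeta)>0$ or $g(\zeta)=0$. Corollary \ref{cor-genus} gives
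\begin{equation}\label{equ-visible}
\sum_{\zeta\in Z_+}N(\zeta)\le\gamma.
\end{equation}
We may therefore assume that $Z_0\neq\varnothing$.

Let $\zeta\in Z_0$. Let $\eta$ be one of the $s$ points above it, and $C$ its reduction curve. The stabilizer of $\eta$ in $\Gal(L/K)$ has index $s$ and acts on $C$ through a $p$-group $G$. For a subgroup $H\subseteq G$, let $K_H$ be the fixed field of its preimage, and let $\zeta_H\in Y^{\an}_{K_H}$ be the image of $\eta$. By valuation theory, $\kappa(\eta)/\kappa(\zeta_H)$ is a finite normal extension with automorphism group $H$. So $\kappa(\eta)^H/\kappa(\zeta_H)$ is purely inseparable, and
\begin{equation*}
g(\zeta_H)=g(C/H).
\end{equation*}
The same argument over $K$ shows that $g(C/G)=g(\zeta)=0$.

Choose $H$, $u$, $q_0$ as in Lemma \ref{lem-group}. Let $N_H$ be the multiplicity of $\zeta_H$ over $K_H$, again a power of $p$. Corollary \ref{cor-genus}, applied over $K_H$, gives $N_H(p-1)u/2\le\gamma$. Hence
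\begin{equation*}
q_0N_H\le uN_H\le\frac{2\gamma}{p-1}.
\end{equation*}
Let $Q$ be the largest power of $p$ not exceeding $2\gamma/(p-1)$. Then $q_0N_H\le Q$. Moreover $(p-1)u/2\le g(\eta)$, which in particular shows that $g\ge(p-1)/2$. Since $N(\zeta)$ divides $[K_H:K]N_H=s[G:H]N_H$, we obtain
\begin{equation}\label{equ-hidden}
N(\zeta)\le s\,p\,u\,q_0N_H\le\frac{2pQ}{p-1}\,h(\zeta).
\end{equation}

Suppose that $pQ>\gamma$. For $\zeta\in Z_+$, the power $N(\zeta)\le\gamma$ of $p$ is then at most $Q$. So \eqref{equ-hidden} holds for all $\zeta\in Z$, and the total is at most $2pQg/(p-1)\le c_pg\gamma$.

Suppose that $pQ\le\gamma$. By \eqref{equ-hidden}, the set $Z_0$ contributes at most $2g\gamma/(p-1)$. By \eqref{equ-visible} and $g\ge(p-1)/2$, so does $Z_+$. The total is at most $4g\gamma/(p-1)\le c_pg\gamma$.
\end{proof}

\begin{Satz}\label{thm-tail}
Let $\phi\colon Y\to\BP^1_K$ be a covering of any degree. Let $g$ be the genus of $Y$ and $\iota$ the $p$-part of its index. Then
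\begin{equation*}
\tau(\phi)\le\max\Big\{1,\frac{4pg}{(p-1)^2}\Big\}\cdot(g-1+\iota).
\end{equation*}
\end{Satz}
\begin{proof}
We may assume \eqref{equ-wild}. Above the boundary of each tail discoid $\rD$ lies a point $\zeta\in Z$, and different discoids give different points. By Lemma \ref{lem-divides} we have $\deg\rD\le N(\zeta)$. Now apply Proposition \ref{prop-mult}.
\end{proof}

The index of a plane quartic divides $4$. So for $p=3$, every covering of $\BP^1_K$ by a plane quartic has $\tau(\phi)\le27$.

\section{Fold locus}\label{sec-fold}

\noindent The fold discoids obey a linear bound.

\begin{Prop}\label{prop-fold}
The degrees of the fold discoids add up to at most $g+n-1$.
\end{Prop}
\begin{proof}
We may assume \eqref{equ-wild}. Let $\rD_1,\dots,\rD_k$ be the fold discoids, with $k\ge1$. Choose enlargements $\rD'_i$ as in Lemma \ref{lem-degree}(a), disjoint from each other and from $B$. Above each $\rD_i$ choose one pair $(\eta,\rT)$ as in Lemma \ref{lem-trees}(b), and let $(\zeta_i,\rT_i)$ be its image in $Y^{\an}$. The ends of $\rT_i$, meaning the branches at $\zeta_i$ that leave $\rT_i$, are the orbits of the ends of $\rT$ under the stabilizer of $\eta$.

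Take an snc model $\CY$ on which each $\zeta_i$ is a component $E_i$. The ends of $\rT_i$ are closed points of $E_i$, and we blow them up repeatedly. We can thus arrange that each end is a node, that the other component through it lies above $\rD'_i\setminus\rD_i$, and that no point above $B$ specializes to it. Let $W_i$ be the set of components lying in $\rT_i$. It is connected, since $\zeta_i$ is the only boundary point of $\rT_i$, and it meets the rest of the fiber exactly in the ends. No two of the $W_i$ meet. By Lemma \ref{lem-divides},
\begin{equation}\label{equ-fold-degree}
\deg\rD_i\le d(W_i).
\end{equation}

\emph{Step 1: we have $\sum_i\big(\partial(W_i)-\chi(W_i)\big)\le2g-2+2n$.} Group the remaining components into maximal connected sets $W'$. These correspond to the connected components of $Y^{\an}\setminus\bigcup_i\rT_i$. Each of the latter contains an end, and hence a connected component of the preimage of $(\BP^1_K)^{\an}\setminus\bigcup_i\rD_i$. This last set is connected and contains $\infty$. So some pole of $x$ specializes to $W'$, and its degree is divisible by $d(W')$. Thus $\sum_{W'}d(W')\le n$. Since $\sum_{W'}\partial(W')=\sum_i\partial(W_i)$, Lemma \ref{lem-surface} gives
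\begin{equation*}
2-2g=\sum_{W'}\chi(W')+\sum_i\chi(W_i)\le2n-\sum_i\partial(W_i)+\sum_i\chi(W_i).
\end{equation*}

\emph{Step 2: we have $\chi(W_i)\le0$.} Write $W=W_i$ and $E=E_i$. If $\rT_i$ has at least two ends, then $\partial(W)\ge2d(W)$, and the claim follows from Lemma \ref{lem-surface}. We reduce the case of one end to this case by a base change.

For a component $F$, let $a_F$ be the order along $F$ of $dx$, viewed as a rational section of $\omega_{\CY/\CO_K}(\CY_{s,\mathrm{red}})$. This sheaf has degree $2g_F-2+\nu_F$ on $F$. The zeros and poles of $dx$ on $Y$ lie above $B$, so none of them specializes to $W$. Intersecting the divisor of $dx$ with $\sum_{F\in W}N_FF$, we find
\begin{equation}\label{equ-boundary}
-\chi(W)=\sum_{\text{ends}}\big(N_Ea_{E'}-N_{E'}a_E\big),
\end{equation}
where $E'$ is the other component through the end. Further blow-ups at the ends do not change $\chi(W)$.

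Suppose that $\rT_i$ has one end. The stabilizer of $\eta$ acts on the rational reduction curve through a $p$-group, that is, through a group of translations. This group permutes the $r\ge2$ ends of $\rT$ transitively, and therefore freely. Let $M\subseteq L$ be the fixed field of the kernel of the action. The image $\rT_M$ of $\rT$ in $Y_M^{\an}$ has $r$ ends.

Each end defines a valuation of rank two on the function field. Since the action is free, $M(Y)$ is the decomposition field in $L(Y)/K(Y)$ of the valuation of any end of $\rT$. So the valuation ring of each end of $\rT_M$ is a localization of an \'etale algebra over the valuation ring $R$ of the end of $\rT_i$ (\cite[Chapter X]{raynaud}). The ring $R$ is the union of the local rings at this end on the successive blow-ups of $\CY$ (\cite[Lemma 12]{abhyankar}), and the \'etale algebras descend to one of these local rings. After more blow-ups, the normalization of $\CY$ in $M(Y)$ is therefore \'etale over $\CY$ at all ends of $\rT_M$. Resolving it away from these points, we get an snc model over $M$. Let $W_M$ be its set of components in $\rT_M$.

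At each of the $r$ ends, \'etaleness shows that the two multiplicities are $N_E/[M:K]$ and $N_{E'}/[M:K]$. The dualizing sheaves over $\CO_K$ and $\CO_M$ differ by the different of $M/K$, so the pair $(a_E,a_{E'})$ changes by a multiple of $(N_E,N_{E'})$. Thus \eqref{equ-boundary}, over $K$ and over $M$, gives $\chi(W_M)=r\chi(W)/[M:K]$. As $\rT_M$ has at least two ends, $\chi(W_M)\le0$. Hence $\chi(W)\le0$.

\emph{Step 3.} By Step 2, the integer $\partial(W_i)-\chi(W_i)$ is positive. It equals $2\partial(W_i)-(\chi(W_i)+\partial(W_i))$, so by Lemma \ref{lem-surface} it is divisible by $2d(W_i)$. By \eqref{equ-fold-degree} it is therefore at least $2\deg\rD_i$. Step 1 now gives the result.
\end{proof}

\begin{Satz}\label{thm-skeleton}
Let $\phi$, $g$, $\iota$ be as in Theorem \ref{thm-tail}, and let $n=\deg\phi$. There is a non-zero polynomial $\psi\in K[x]$ with
\begin{equation*}
\deg\psi\le\max\Big\{1,\frac{4pg}{(p-1)^2}\Big\}\cdot(g-1+\iota)+(g+n-1)
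\end{equation*}
such that the preimage of the tree spanned by $B$ and the roots of $\psi$ is a skeleton of $Y_\BK$. If $n\le p$, the summand $g+n-1$ can be omitted. Every $\psi$ with this property has degree at least $\tau(\phi)$.
\end{Satz}
\begin{proof}
By Lemma \ref{lem-trees}(a), the property holds if and only if $\psi$ has a root in $\rD_\xi$ for each Type II leaf $\xi$ of $\Gamma^+$. Each such disk is a tail disk or a fold disk, and each tail disk contains such a disk. Apply Theorem \ref{thm-tail}, Proposition \ref{prop-fold}, and Lemma \ref{lem-trees}(c).
\end{proof}

\section{Tame locus}\label{sec-tame}

\noindent In this section $n=p$. Choose a generator $y$ of $K(Y)/K(x)$ which is integral over $K[x]$, and an integer $m\ge1$ such that its minimal polynomial satisfies
\begin{equation*}
F=T^p+A_{p-1}T^{p-1}+\dots+A_0,\qquad\deg A_{p-i}\le im.
\end{equation*}
We choose $B$ to contain the zeros of the discriminant $\Delta_F$. If the affine curve $F=0$ is smooth, these are just the finite branch points. The quartics of \cite{ossen} are the case $p=3$, $m=2$, with $B$ consisting of $\infty$ and the zeros of $\Delta_F$.

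Let $\delta$ be the different function on $(\BP^1_\BK)^{\an}$, normalized as in \cite[Section 2]{ossen}. We use the following facts from \cite[Corollary 4.1.8, Theorem 4.6.4, Lemma 4.2.2, and Corollary 2.4.6]{ctt}.
\begin{enumerate}[(i)]
\item On intervals, $\delta$ is continuous and piecewise affine, with breaks at Type II points. It vanishes near every closed point outside the branch locus.
\item At a Type II point $\xi$ with $\delta(\xi)>0$ there is a single preimage, with purely inseparable residue field extension of degree $p$. If $\delta(\xi)=0$, all residue field extensions above $\xi$ are separable.
\item Suppose that $\phi$ is given on a disk by a power series $t(z)$ with $t(0)=0$. At the boundary point $\eta$ of a smaller disk centered at $z=0$ we have $\frac{p-1}p\delta(\phi(\eta))=v_\eta(dt/dz)+v_\eta(z)-v_\eta(t)$.
\end{enumerate}
The \emph{tame locus} $\rU^{\tame}$ is the image over $K$ of $\ret_\Gamma^{-1}\{\xi\in\Gamma\mid\delta(\xi)=0\}$, where $\ret_\Gamma$ is the retraction onto $\Gamma$ (\cite[Definition 4.3]{ossen}).

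Let $\Delta\in K[x]$ have zero set $B\setminus\{\infty\}$. Let $e_1,\dots,e_{p(p-1)}\in K[x]$ be the elementary symmetric functions of the differences of distinct roots of $F$. Take Hasse derivatives with respect to $x$, and let $\Nm$ be the norm of $K(Y)/K(x)$. Outside $B$ we define
\begin{equation*}
\mu\coloneqq\max_{i\ge1}\frac{\hat\Delta-\hat{\Delta^{[i]}}}{i},\qquad
\rho\coloneqq\min_i\frac{\hat e_i}{i},\qquad
\lambda_k\coloneqq\frac1k\Big(\rho-\frac1p\hat{\Nm y^{[k]}}\Big)\quad(m<k\le pm),
\end{equation*}
with the convention $\hat0=\infty$. Let $q$ be the unique power of $p$ with $m<q\le pm$, and put
\begin{equation*}
\lambda_*\coloneqq\max\{\lambda_k\mid m<k\le pm,\ k\ne q\},
\end{equation*}
which is $-\infty$ if there is no such $k$. The idea of using a range of exponents that contains only one power of $p$ is taken from \cite[Lemma 3.2]{lm}.

Let $x_0\in\overline K$ lie outside $B$. By the theory of Newton polygons, $\mu(x_0)$ is the largest value of $v_K(x_0-b)$ for a root $b$ of $\Delta$, and $\rho(x_0)$ is the least valuation of a difference of roots of $F(x_0,T)$. Write $\xi_r$ for the boundary of $\rD[x_0,r]$. As in \cite{ossen}, put
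\begin{equation*}
\lambda(x_0)\coloneqq\min\{r\ge\mu(x_0)\mid\delta(\xi_r)=0\}\in\BQ.
\end{equation*}
The next lemma is a version of Ossen's formulas for $\lambda$ (\cite[Chapter 3]{diss}, \cite[Lemma 3.1]{ossen}). It also identifies the reduction curve, and we give a direct proof.

\begin{Lem}\label{lem-lambda}
Write $\lambda=\lambda(x_0)$.
\begin{enumerate}[(a)]
\item The covering splits above each open disk of radius $\lambda$ in $\rD[x_0,\lambda]$ that misses $B$. We have $\lambda_k(x_0)\le\lambda$ for all $k$.
\item If $\lambda>\mu(x_0)$, there is a single point $\eta$ above $\xi_\lambda$, and $\lambda_k(x_0)=\lambda$ for some $k$. If $j$ is the largest prime-to-$p$ part of such a $k$, then $g(\eta)=(p-1)(j-1)/2$.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) Put $t=(x-x_0)/\pi^\lambda$. Over a suitable finite extension $L/K$, the normalization in $L(Y)$ of $\BP^1_{\CO_L}$, with coordinate $t$, has reduced special fiber. By (ii) and purity of the branch locus, it is \'etale above every closed point to which no point of $B$ specializes. This proves the splitting. In particular, after enlarging $L$, the polynomial $F$ has $p$ roots $y_1,\dots,y_p$ in $\CO_L[[t]]\otimes L$. They are the expansions of $y$ at the points $P_1,\dots,P_p$ above $x_0$.

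Let $h$ be the truncation of $y_1$ to degree $m$, and let $s$ be the least Gauss valuation of the $y_i-h$. Put $w=(y-h)/\pi^s$ and $w_i=(y_i-h)/\pi^s$. The reductions $\overline w_i\in\overline\kappa[[t]]$ are not all zero, and $t^{m+1}$ divides $\overline w_1$. The polynomial
\begin{equation*}
\overline H\coloneqq\prod_i(T-\overline w_i)
\end{equation*}
is the reduction of $\pi^{-ps}F(\pi^sT+h)$. So it lies in $\overline\kappa[t][T]$, and $\overline H(0)$ has degree at most $pm$.

If all $\overline w_i$ were equal, then $\overline H(0)=-\overline w_1^p$ would be non-zero and divisible by $t^{p(m+1)}$, which is impossible. Hence $s$ is also the least Gauss valuation of the differences $y_i-y_{i'}$. These have no zeros on the open unit disk, because $\Delta_F$ has none, so their Gauss valuations are those of their constant terms. Thus $s=\rho(x_0)$. For $k>m$, the coefficient of $t^k$ in $w_i$ is
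\begin{equation}\label{equ-coefficient}
\pi^{k\lambda-\rho(x_0)}\,y^{[k]}(P_i).
\end{equation}
It is integral. Averaging its valuation over $i$ gives $\lambda_k(x_0)\le\lambda$.

(b) For $r$ slightly less than $\lambda$ we have $\delta(\xi_r)>0$. By (ii), only one branch lies above the branch at $\xi_\lambda$ pointing to $\infty$. So there is a single point $\eta$ above $\xi_\lambda$, and its reduction curve $C$ is a separable cover of the $t$-line of degree $p$ with one point at infinity. The $\overline w_i$ are conjugates of $\overline w\in\kappa(\eta)$ and are not all equal. Hence $\overline w$ generates $\kappa(\eta)$ over $\overline\kappa(t)$, with minimal polynomial $\overline H$.

The discriminant of $\overline H$ is non-zero and is the reduction of a constant multiple of $\Delta_F$. It is constant, since $\Delta_F$ has no zero in $\rD[x_0,\lambda]$. So $\overline H'(\overline w)$ is a unit on the affine part of $C$. As there is only one point at infinity, this unit is a constant $c\neq0$. The polynomial $\overline H'-c$ has degree less than $p$ and vanishes at $\overline w$, so it is zero. Therefore
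\begin{equation*}
\overline H=T^p+cT-f(t),\qquad f\ne0,\quad\deg f\le pm.
\end{equation*}
Since $t^{m+1}$ divides $\overline w_1$, the polynomial $f$ is the truncation of $c\overline w_1$ to degree $pm$, and has no terms of degree at most $m$. The $\overline w_i$ differ by constants, so the reduction of \eqref{equ-coefficient} does not depend on $i$. It follows that $t^k$ occurs in $f$ if and only if $\lambda_k(x_0)=\lambda$.

The integers $k$ with $m<k\le pm$ have pairwise distinct prime-to-$p$ parts. So after rescaling $\overline w$ and subtracting a polynomial of degree at most $m$, we obtain a generator $\overline w_0$ with
\begin{equation}\label{equ-as}
\overline w_0^p-\overline w_0=f_0(t),\qquad\deg f_0=j.
\end{equation}
This Artin--Schreier curve has genus $(p-1)(j-1)/2$.
\end{proof}

\begin{Satz}\label{thm-tame}
Let $\phi$ have degree $p$, and keep the notation above.
\begin{enumerate}[(a)]
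\item In $(\BP^1_K)^{\an}\setminus B$ we have
\begin{equation*}
\rU^{\tame}\setminus B=\big\{\lambda_q\le\max\{\mu,\lambda_*\}\big\},\qquad
\rU^{\tail}=\big\{\lambda_q\le\lambda_*,\ \mu<\lambda_*\big\}.
\end{equation*}
\item A tail disk has radius $\lambda_*(x_0)$ for each of its closed points $x_0$. If $\eta$ is the point above its boundary, it contains exactly $2pq\,g(\eta)/(p-1)$ zeros of $\Nm y^{[q]}$, counted with multiplicity.
\item At every Type II point $\xi$ we have $\delta(\xi)=\max\{0,\lambda_q(\xi)-r(\xi)\}$.
\end{enumerate}
\end{Satz}
\begin{proof}
(a) First consider a closed point $x_0\notin B$, and evaluate all functions there. Lemma \ref{lem-lambda} gives $\lambda=\max\{\mu,\lambda_q,\lambda_*\}$. By the splitting, the open disk of radius $\lambda$ around $x_0$ misses $\Gamma$. So $x_0$ retracts to a point $\xi_r$ with $\mu\le r\le\lambda$, and $x_0$ lies in the tame locus if and only if $\xi_\lambda\in\Gamma$.

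If $\lambda=\mu$, then $\xi_\lambda\in\Gamma_0$, so $x_0$ lies in the tame locus and not in the tail locus. If $\lambda>\mu$, the covering splits above all open disks of radius $\lambda$ in $\rD[x_0,\lambda]$. Then $\xi_\lambda\in\Gamma$ if and only if $g(\eta)>0$, and in that case $\xi_\lambda$ is a leaf. By Lemma \ref{lem-lambda}(b), $g(\eta)>0$ if and only if $\lambda_*=\lambda$. This proves both equalities for closed points.

Over $\BK$, each of the sets in question is the preimage, under retraction to a sufficiently large finite tree, of a finite union of points and intervals with end points of Type I or II. Every Type II point of such a tree is the retraction of a closed point. So the equalities hold at all points.

(b) The first claim was just shown. For the second, apply Hasse derivatives in $t$ to \eqref{equ-as}. Using $(\overline w_0^p)^{[pk]}=(\overline w_0^{[k]})^p$, we get
\begin{equation*}
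\overline w_0^{[q]}=-\sum_{p^i\le q}\big(f_0^{[p^i]}\big)^{q/p^i}.
\end{equation*}
This polynomial has degree $q(j-1)$, coming from $i=0$. Since $q>m$, it is a non-zero multiple of $\overline w^{[q]}$. Expanding $w$ at the points above the tail disk shows that $\overline w^{[q]}$ is the reduction of $\pi^{q\lambda-s}y^{[q]}$. So $\Nm y^{[q]}$, which has no pole on the disk, reduces after scaling to a polynomial of degree $pq(j-1)$.

(c) Put $r=r(\xi)$. Choose $x_0$ in a general open disk $\rD^\circ\subset\rD_\xi$ of radius $r$. Then $\mu(x_0)\le r$, we have $\lambda_q(x_0)=\lambda_q(\xi)$, and $\phi^{-1}(\rD^\circ)$ is a union of open disks. If $\delta(\xi)=0$, then $\lambda_q(x_0)\le\lambda(x_0)\le r$, as required.

Suppose that $\delta(\xi)>0$. Then $\lambda(x_0)>r$ by Lemma \ref{lem-lambda}(a), and $\phi^{-1}(\rD^\circ)$ is a single open disk. In a coordinate $z$ on it we have $(x-x_0)/\pi^r=\sum_{i\ge1}a_iz^i$, with integral coefficients and $a_p$ a unit. The derivative has no zeros, so $v_K(a_i)\ge v_K(a_1)$ for $i<p$. Hence the disk of radius $\sigma>0$ around $z=0$ maps onto $\rD[x_0,r']$, where
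\begin{equation*}
r'=r+\min\{v_K(a_1)+\sigma,\ p\sigma\}.
\end{equation*}
By (iii), $\delta(\xi_{r'})=\max\{0,\frac p{p-1}v_K(a_1)-(r'-r)\}$. Letting $r'$ tend to $r$, we find $\delta(\xi)=\lambda(x_0)-r$. The point above $\xi_{\lambda(x_0)}$ lies in a disk and so has genus $0$. By Lemma \ref{lem-lambda}(b), $\lambda(x_0)=\lambda_q(x_0)$.
\end{proof}

\begin{Rem}
As in \cite[Proposition 4.4]{ossen}, the tame locus yields a model. Let $S$ be a non-empty, finite, Galois-stable set of Type II points of $\Gamma$ containing its branching points and the boundary of the tame locus. By Lemma \ref{lem-trees}, $\phi^{-1}(\Gamma)$ is a skeleton. At a Type II point of $\Gamma\setminus S$, either $\delta>0$, or $\delta$ vanishes nearby on $\Gamma$. By (ii) in the first case, and by the Riemann--Hurwitz formula \cite[Theorem 4.5.4]{ctt} in the second, all its preimages have genus $0$ and valency $2$. So the model of $\BP^1_K$ given by $S$ has potentially semistable normalization in $K(Y)$ (\cite[Remark 1.5]{ossen}).
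\end{Rem}

\begin{Ex}
Take $K=\BQ_3$ and $F=T^3+(2x^3+3x^2)T-3x^4-2x^2-1$, so that $m=2$ and $q=3$. At $x_0=0$ we have $\mu=1/3$ and $\rho=1/2$. At each point above $x_0$, the functions $y^{[3]},\dots,y^{[6]}$ have valuations $-1,-2,-2,-4$. Hence
\begin{equation*}
(\lambda_3,\lambda_4,\lambda_5,\lambda_6)=(1/2,\ 5/8,\ 1/2,\ 3/4).
\end{equation*}
The maximum is attained only for $k=6$. So $\rD[0,3/4]$ is a tail disk carrying a component of genus $1$, in agreement with \cite[Example 6.3]{ossen}.
\end{Ex}

\section{Extremal examples}\label{sec-examples}

\noindent The following curves are Artin--Schreier analogues of the curves with maximal wild monodromy in \cite{lm} and \cite{cm}. Let $q=p^k$ with $k\ge1$, let $\beta\in K$ have valuation $-1$, and consider
\begin{equation*}
Y\colon\quad y^p-y=x^{q+1}+\beta x^q,\qquad z\coloneqq y+\sum_{i=0}^{k-1}x^{(q+1)p^i}.
\end{equation*}
The curve has a rational point, so $\iota=1$. In this section $B$ consists of $0$, $\infty$, and the branch points of the covering at hand.

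\begin{Prop}\label{prop-sharp}
Suppose that $K$ has characteristic $p$, or that $v_K(p)$ is sufficiently large in terms of $q$. Then $Y$ has genus $(p-1)q/2$, so the bound of Theorem \ref{thm-tail} equals $pq^2$.
\begin{enumerate}[(a)]
\item The covering $\phi=x$ has degree $p$, and $\tau(\phi)=q^2$.
\item The covering $\phi=x+z$ has $\tau(\phi)=pq^2$.
\item If $q=p$, the covering $\phi=y/x$ has degree $p$, and $\tau(\phi)=p^3$.
\end{enumerate}
\end{Prop}
\begin{proof}
Assume first that $K$ has characteristic $p$. Let $a$ be a root of $\psi=x^{q^2}+x+\beta$, so that $v_K(a)=-1/q^2$, and let $(a,b)$ be a point of $Y$. The substitution
\begin{equation*}
t=x-a,\qquad w=y-b+\sum_{i=0}^{k-1}(a^qt)^{p^i}
\end{equation*}
turns the equation into $w^p-w=t^{q+1}$. So the affinoid $\rT\subset Y_\BK^{\an}$ on which $\hat t\ge0$ has smooth reduction $C^\circ$, with one point at infinity. Its boundary point $\eta$ has genus $(p-1)q/2=g$, and is therefore the only point of positive genus.

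Let $\phi$ be non-constant and without poles on $\rT$. For a closed point $P\in\rT$, a suitable multiple of $\phi-\phi(P)$ reduces to a non-constant regular function on $C^\circ$. This function is a finite map to the affine line, so $\phi(\rT)=\rD_{\phi(\eta)}$. If this disk misses $B$, it is the only tail disk. In each case below it contains no $K$-rational point, so we need only check that it contains no branch point.

On $\rT$ we have $\hat x=-1/q^2$ and $\hat\psi\ge0$. A direct computation gives $z^p-z=x^q(\psi-x)$, and hence
\begin{equation*}
\hat z=-\frac{q+1}{pq^2}\qquad\text{on }\rT.
\end{equation*}

(a) The covering is \'etale above $\rD[a,0]$. All closed points of this disk have valuation $-1/q^2$, and $a$ has degree $q^2$.

(b) The only pole of $\phi$ is the point at infinity, and $d\phi=dx$. So $\infty$ is the only branch point. Every closed point of $\phi(\rT)$ has valuation $-(q+1)/pq^2$, and so has degree divisible by $pq^2$. Thus $\tau(\phi)\ge pq^2$, and Theorem \ref{thm-tail} gives equality.

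(c) The curve $Y$ is a plane curve of degree $p+1$, and $\phi$ is the projection from its point $(0,0)$. So $\deg\phi\le p$. A non-constant regular function on $C^\circ$ of degree at most $p$ is linear in $t$, and hence \'etale of degree $p$. It follows that $\deg\phi=p$, that $\rT$ is the full preimage of $\phi(\rT)$, and that $\phi$ is \'etale on $\rT$. On $\rT$, the function
\begin{equation*}
\phi^p-\beta=\frac z{x^p}
\end{equation*}
has valuation $(p^2-p-1)/p^3$. So every closed point of $\phi(\rT)$ has degree divisible by $p^3$, and we conclude as in (b).

Now let $K$ have characteristic $0$. The identities used above hold up to terms $p\,h$, where $h\in\BZ[x,y,a,b,\beta]$ depends only on $q$. For large $v_K(p)$ these terms affect neither the reduction of $\rT$ nor the valuations computed on it. The shape of the equation gives $g\le(p-1)q/2$, with equality only if the affine curve is smooth, and $\eta$ forces equality. It remains to check the branch points in (b). Here $d\phi=(1+ph)\,\omega$ with $h\in\BZ[x,y,\beta]$, where $\omega=dx/(1-py^{p-1})$ has no zeros on the affine curve. At a zero of $1+ph$, the valuation of $x$ tends to $-\infty$ as $v_K(p)$ grows, and then so does that of $\phi$. Hence no branch point lies in $\phi(\rT)$.
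\end{proof}

For $p=3$, part (c) says that the smooth plane quartic $y^3-y=x^4+\beta x^3$, projected from $(0,0)$, has a tail discoid of degree $27$. By Theorem \ref{thm-tame}(b), for any quartic in the normal form of \cite{ossen}, the function $\Nm y^{[3]}$ has at most $27$ zeros in the tail locus and at least one in each tail disk. So in the worst case these explicit centers are already optimal.

Finally, we show that the dependence on $n$ in Theorem \ref{thm-skeleton} is needed.

\begin{Ex}
Let $K$ have characteristic $p$ and let $n>p$. Let $Y$ be the projective line with coordinate $z$, choose distinct $a_1,\dots,a_{n-p}\in K^\times$ and $c\in K^\times$, and put
\begin{equation*}
\phi=z^p+c\sum_{i=1}^{n-p}\frac1{z-a_i}.
\end{equation*}
This covering has degree $n$, and its finite ramification points do not depend on $c$. So for large $v_K(c)$, the disks $\rD[a_i^p,\,p\,v_K(c)/(p+1)]$ are pairwise disjoint and miss $B$.

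The path from $a_i$ to $\infty$ lies in $\Sigma$ and passes through the boundary of $\rD[a_i,\,v_K(c)/(p+1)]$. In a suitable coordinate $t$ at that point, a multiple of $\phi-a_i^p$ reduces to $t^p+1/t$. Hence the boundaries of all $n-p$ disks lie on $\Gamma^+$. Every $\psi$ as in Theorem \ref{thm-skeleton} therefore has degree at least $n-p$, while the theorem provides one of degree at most $n-1$.
\end{Ex}

\end{document}
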